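\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lo}{\circledast}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\hin}{h^{\mathrm{in}}}

\begin{document}

\title[The Multi-Layer Muskat Problem]{Global Existence and Decay for the Multi-Layer Muskat Problem, Uniformly in the Layer Widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence and time decay for the Muskat problem with any number of stably ordered fluids, with arbitrary viscosities, in any dimension, and in finite or infinite depth. The slopes of the interfaces and the relative variations of the layer thicknesses are assumed small in a scale invariant norm. Neither the smallness threshold nor the constants in the estimates depend on the widths of the layers. We also justify the thin film Muskat system. For layers of total depth $\sigma$ the relative error is $O(\sigma^2)$ on any compact time interval where the thin film solution is smooth and positive, and for all time if that solution comes close to equilibrium.
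\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The multi-layer Muskat problem models immiscible fluids stacked in a porous medium, such as salt water, fresh water and air in an aquifer. Let $x\in\R^d$, $d\ge1$, be the horizontal variable and $y$ the vertical one. We set gravity and permeability equal to one. There are $n+1$ fluids, numbered from the bottom, whose densities and viscosities satisfy
\[
m_i:=\rho_i-\rho_{i+1}>0,\quad \mu_i>0\quad(1\le i\le n),\qquad \mu_{n+1}\ge0 .
\]
They are separated by the graphs $y=z_i+h_i(x,t)$, where $z_1<\dots<z_n$. In the $i$th fluid the velocity $u$ and the pressure $P$ obey
\begin{equation}\label{darcy}
\mu_i u=-\nabla_{x,y}(P+\rho_i y),\qquad \nabla_{x,y}\cdot u=0 .
\end{equation}
The pressure is continuous, and on both sides of the $i$th interface
\begin{equation}\label{kin}
\partial_t h_i=u\cdot(-\nabla h_i,1).
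\end{equation}
The lowest fluid either rests on an impermeable bottom $y=z_0$ or is infinitely deep, in which case $z_0=-\infty$. If $\mu_{n+1}=0$ the upper region is dry: there $P+\rho_{n+1}y$ is constant and no velocity is defined.

With $h_0=0$, the widths of the layers at rest and the relative variations of their thicknesses are
\[
\delta_i=z_i-z_{i-1},\qquad \theta_i=(\dd h)_i:=\frac{h_i-h_{i-1}}{\delta_i},\qquad 1\le i\le n .
\]
Thus $\theta_1=0$ in infinite depth. We write $\delta=\min_i\delta_i$.

The linearized problem damps the frequency $\xi$ at $n$ rates comparable to $\min(|\xi|,\delta_i|\xi|^2)$; see Lemma \ref{symbol}. Parabolicity is therefore lost when a layer becomes thin, and a direct perturbation argument gives a basin of stability that depends on the widths. Our first question is whether there is a global theory that is uniform in the widths.

Our second question concerns the case where all layers are thin. With a bottom, a dry top and total depth $\sigma$, a formal expansion \cite{EMM2} predicts that the thicknesses are close to $\sigma g_i(x,\sigma t)$, where
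\begin{equation}\label{TF}
\partial_\tau g_i=\frac1{\mu_i}\dv\Big(g_i\nabla\sum_{l=1}^n(\rho_{\max(i,l)}-\rho_{n+1})\,g_l\Big),\qquad 1\le i\le n .
\end{equation}
For $n=2$ this is the thin film Muskat system. We ask whether it really is the limit of \eqref{darcy}--\eqref{kin}. We answer both questions affirmatively.

\section{Main Results}

We begin with the norms. We then state the theorems, compare them with earlier work, and describe the proof.

\subsection{Notation}
We write $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$, $k=|\xi|$, and $C_j=\{2^{j-1}\le k<2^j\}$. The operators $\nabla$ and $\dv$ act in $x$ only. Define
\[
\langle f\rangle_j=2^{jd/2}\|\hat f\|_{L^2(C_j)},\qquad
\|f\|_s=\sum_{j\in\mathbb Z}2^{js}\langle f\rangle_j,\qquad
\|f\|_{s,\infty}=\sup_{j\in\mathbb Z}2^{js}\langle f\rangle_j .
\]
These are the norms of $\dot B^{s+d/2}_{2,1}$ and $\dot B^{s+d/2}_{2,\infty}$, indexed so that they scale like the Wiener type norms of \cite{PS}. We have
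\begin{equation}\label{emb}
\int_{\R^d} k^s|\hat f|\,d\xi\lesssim\|f\|_s,\qquad \|f\|_{-d,\infty}\lesssim\|f\|_{L^1}.
\end{equation}
We measure $h=(h_1,\dots,h_n)$ by
\[
E_s=\|h\|_{s+1}+\|\theta\|_s,\qquad E_{s,\infty}=\|h\|_{s+1,\infty}+\|\theta\|_{s,\infty}.
\]
Up to equivalence of norms, $E_0$ is invariant under dilations of the whole configuration. Let $\X$ be the space of real $h$ with $\hat h\in L^1$ and $\|h\|_0+\|h\|_1<\infty$.

Fix any $s_*\ge2$. A constant is called \emph{uniform} if it depends only on $d$, $n$, $s_*$, the densities and the viscosities. Until Section \ref{sec.thin}, the constants $c$, $C$ and those implicit in $\lesssim$ and $\approx$ are uniform.

\subsection{Main theorems}
Consider first one interface between two infinitely deep fluids of equal viscosity, with $d\le2$. Solutions are global when $\int k|\hat h|\,d\xi$ is initially below an explicit constant \cite{CCGS,CCGRS}. Patel and Strain \cite{PS} showed that $\int k^s|\hat h|\,d\xi$ then decays like $t^{-(s-\nu)}$. Their method is to propagate a norm of lower index $\nu$, down to a Besov type endpoint $\nu=-d$, and then to split the frequencies at a time dependent radius. We carry this method over to several layers.

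In the next theorem a \emph{solution} is a function $h\in C([0,\infty);\X)$ with ordered interfaces and $\|h\|_2\in L^1_{loc}$, which satisfies \eqref{darcy}--\eqref{kin} in the sense of distributions. Its velocity is required to have $\|u(t)\|_0<\infty$ in the coordinates of Section \ref{sec.vel}.

\begin{thm}\label{main}
There is a uniform $\varepsilon_0>0$ with the following property. Let $\delta_1\in(0,\infty]$ and $\delta_2,\dots,\delta_n\in(0,\infty)$ be arbitrary, and let $\hin\in\X$ satisfy $E_0(\hin)\le\varepsilon_0$. Then there is a unique global solution with $h(0)=\hin$. The thickness of each bounded layer stays in $[\delta_i/2,3\delta_i/2]$, and $E_0(t)\to0$ as $t\to\infty$.

For $-d\le s\le s_*$ we have the bounds
\begin{equation}\label{bounds}
\sup_{t\ge0}E_s(t)+\int_0^\infty\|h\|_{s+2}\,dt\lesssim E_s(0),\qquad \sup_{t\ge0}E_{s,\infty}(t)\lesssim E_{s,\infty}(0).
\end{equation}
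For $-d\le\nu<s\le s_*$ and $t>0$ we have the decay estimate
\begin{equation}\label{decay}
E_s(t)\lesssim\frac1{s-\nu}\Big(\frac1t+\frac1{\sqrt{\delta t}}\Big)^{s-\nu}E_{\nu,\infty}(0).
\end{equation}
\end{thm}

Only $E_0(0)$ has to be small, and the ratios $\delta_i/\delta_l$ are unrestricted. We claim no uniformity in $n$ or in the fluids. The smallest linear damping rate is comparable to $\min(k,\delta k^2)$, so \eqref{decay} is the linear rate, including its dependence on $\delta$. For $n=1$ and $\delta=\infty$ it has the form found in \cite{PS}. Combining \eqref{emb} and \eqref{decay} gives the following.

\begin{cor}
The solution of Theorem \ref{main} satisfies
\[
\|\nabla h(t)\|_{L^\infty}+\|\theta(t)\|_{L^\infty}\lesssim\big(t^{-d}+(\delta t)^{-d/2}\big)\big(\|\nabla h(0)\|_{L^1}+\|\theta(0)\|_{L^1}\big).
\]
\end{cor}

For a single interface, global results with a viscosity jump are in \cite{GGPS,Ng}. For several interfaces, local well-posedness is due to C\'ordoba and Gancedo \cite{CG} and to Bierler and Matioc \cite{BM}. Periodic flows of two layers and their equilibria were studied in \cite{EMM1}.

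The two closest results both concern $d=1$. Castro and Zou \cite{CZ} treat three fluids of equal viscosity and obtain a lifespan independent of the width of the middle layer. Their result is local in time and needs analytic data. Wang \cite{W} proves global estimates and decay in Wiener norms near a given flat multi-phase configuration. To our knowledge Theorem \ref{main} is the first global result for several interfaces that is uniform in the widths. It also holds at critical regularity, in three space dimensions, and with viscosity jumps.

We turn to the thin film limit.

\begin{thm}\label{thin}
Let $z_0=0$ and $\mu_{n+1}=0$, and fix constants $\bar g_i>0$ with $\sum\bar g_i=1$. Let $0\le T<\infty$, and let $g$ solve \eqref{TF} with $g-\bar g\in C([0,T];H^{3d+5}(\R^d))$ and $\inf g_i>0$. For all small $\sigma>0$, the Muskat problem with initial thicknesses $\sigma g_i(x,0)$ has a solution on $[0,T/\sigma]$. Its thicknesses $\sigma g^\sigma_i(x,\sigma t)$ satisfy
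\begin{equation}\label{err}
\|g^\sigma(\tau)-g(\tau)\|_{L^\infty}\le C\sigma^2
\end{equation}
for $0\le\tau\le T$, with $C$ independent of $\sigma$ and $\tau$.

There is also $\varepsilon_2>0$, depending only on $d$, $\bar g$ and the fluids, such that if $\|g(T)-\bar g\|_0\le\varepsilon_2$, then both solutions extend globally and \eqref{err} holds for all $\tau\ge0$.
\end{thm}

The first assertion needs no smallness of $g-\bar g$. The second covers small data, by taking $T=0$, and also any smooth positive thin film solution that eventually becomes small. We do not claim that every solution of \eqref{TF} does so.

The system \eqref{TF} has been studied extensively; see \cite{ELM,BGB,LM} and their references. Rigorous lubrication limits for Darcy flow are known for a single fluid \cite{GO,MP,BG}, and Bocchi and Gancedo \cite{BG} also work in Wiener spaces. For two or more layers we know only of formal derivations.

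\subsection{Strategy of proof}
The basic estimate of \cite{CCGS,PS} bounds the nonlinearity by a small critical norm times the dissipation. In our variables this holds uniformly in the widths for every term except one. The exception is the transport term in
\[
\partial_t\theta_i+\dv\big((1+\theta_i)\bar v_i\big)=0,
\]
where $\bar v_i$ is the mean horizontal velocity of the layer. It costs one derivative of $\theta_i$, which the dissipation returns only with a factor $\delta_i$. We therefore use $L^2$ on each annulus, where transport is skew-symmetric up to a lower order term. This is how Danchin \cite{D} treats compressible flows.

The layers move with different velocities, so we need an energy that is diagonal in $i$. The natural one weights $|\theta_i|^2$ by $\delta_i$, and it loses the thinnest layers. Our main new step, Lemma \ref{split}, avoids this loss. It divides the solution into $n$ pieces, of which the $r$th involves only the $r$ thickest layers and is forced only in the thinnest of them.

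We prove the resulting bound for all slowly varying frequency weights, in the spirit of Tao's frequency envelopes \cite{T}. The endpoint bound and the Fourier splitting argument of \cite{PS}, which builds on \cite{Sch,SS}, then follow by choosing the weights.

\subsection{Outline of the rest of the article}
Section \ref{sec.prod} contains the product estimates. In Section \ref{sec.vel} we solve for the velocity. Theorem \ref{main} is proved in Section \ref{sec.glob} and Theorem \ref{thin} in Section \ref{sec.thin}.

\section{Product Estimates for $\|\cdot\|_s$}\label{sec.prod}

We call a positive sequence $\omega=(\omega_j)_{j\in\mathbb Z}$ \emph{admissible} if
\[
2^{-d-1/2}\le\omega_{j+1}/\omega_j\le2^{s_*+1}\quad\text{for all }j.
\]
The minimum of two admissible sequences is admissible. Set $\omega'_j=2^j\omega_j$ and
\[
\|f\|_\omega=\sum_j\omega_j\langle f\rangle_j,\qquad E_\omega=\|h\|_{\omega'}+\|\theta\|_\omega,\qquad D_\omega=\sum_j4^j\omega_j\langle h\rangle_j .
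\]
For $\omega\equiv1$ the last two quantities are $E_0$ and $D_0:=\|h\|_2$. We apply the same norms to functions $F(\xi)\ge0$ in place of $|\hat f|$. For two such functions let
\[
(F\lo G)(\xi)=\int_{|\eta|\le32|\xi-\eta|}F(\eta)G(\xi-\eta)\,d\eta .
\]
Then
\begin{equation}\label{cone}
F*G\le F\lo G+G\lo F,\qquad k\,(F\lo G)\le33\,F\lo(kG).
\end{equation}

\begin{lemma}\label{prod}
If $\omega$ is admissible, then $\|F\lo G\|_{\omega'}\lesssim\|F\|_0\|G\|_{\omega'}$.
\end{lemma}

\begin{proof}
Let $\xi\in C_j$ and $\xi-\eta\in C_l$, so that $l\ge j-6$. For $l\le j+1$ we use Young's inequality and $\|F\|_{L^1}\lesssim\|F\|_0$. For $l\ge j+2$ we have $|\eta|\approx2^l$, and Cauchy--Schwarz bounds the integral pointwise by $C2^{-ld}\|F\|_0\langle G\rangle_l$. Hence
\[
\langle F\lo G\rangle_j\lesssim\|F\|_0\sum_{l\ge j-6}2^{(j-l)d}\langle G\rangle_l .
\]
In this range $\omega'_j\lesssim2^{(l-j)(d-1/2)}\omega'_l$, so we can sum over $j$.
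\end{proof}

Lemma \ref{prod} and H\"older's inequality give, for $0\le s\le s_*+2$ and $r\ge0$,
\begin{equation}\label{alg}
\|ff'\|_s\lesssim\|f\|_0\|f'\|_s+\|f\|_s\|f'\|_0,\qquad \|f\|_r\|f\|_s\le\|f\|_0\|f\|_{r+s}.
\end{equation}

Fix a smooth radial $\varphi$, equal to $1$ on $C_0$ and supported in $\{1/4\le k\le2\}$. Let $\Delta_j$ have symbol $\varphi_j=\varphi(2^{-j}\cdot)$. Then $\|f\|_\omega\approx\sum_j\omega_j2^{jd/2}\|\Delta_jf\|_{L^2}$.

\begin{lemma}\label{comm}
For a vector field $v$, let $v^{j}$ be its Fourier truncation to $k\le2^{j-3}$. If $\omega$ is admissible, then
\[
\sum_j\omega_j2^{jd/2}\|\Delta_j\dv(fv)-v^j\cdot\nabla\Delta_jf\|_{L^2}\lesssim\|v\|_1\|f\|_\omega+\|f\|_0\|v\|_{\omega'} .
\]
\end{lemma}

\begin{proof}
The Fourier transform of $\Delta_j\dv(fv^j)-v^j\cdot\nabla\Delta_jf$ is
\[
i\int_{|\eta|\le2^{j-3}}\big(\xi\varphi_j(\xi)-(\xi-\eta)\varphi_j(\xi-\eta)\big)\cdot\hat v(\eta)\,\hat f(\xi-\eta)\,d\eta .
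\]
The factor in parentheses is $O(|\eta|)$ and vanishes unless $|\xi-\eta|\approx2^j$. Young's inequality yields the first term on the right. In $\Delta_j\dv(f(v-v^j))$ the frequency of $f$ is at most $17$ times that of $v$. The transform of this term is thus bounded by $Ck|\varphi_j|\,(|\hat f|\lo|\hat v|)$, and Lemma \ref{prod} yields the second term.
\end{proof}

\section{Estimates for the Velocity}\label{sec.vel}

We first flatten the layers. We then solve the problem for flat interfaces and treat the general case as a perturbation.

\subsection{The Flattened System}
Let $I=(z_0,\infty)$ if $\mu_{n+1}>0$, and $I=(z_0,z_n)$ otherwise. Let $\tilde h(x,z)$ equal $h_i(x)$ at $z=z_i$, be affine in $z$ on bounded layers, and be independent of $z$ on unbounded ones. Put $a=\nabla\tilde h$. The derivative $\partial_z\tilde h$ equals $\theta_i$ on the $i$th layer and vanishes above $z_n$; we denote it by $\theta$. Similarly $\mu=\mu(z)$ is the piecewise constant viscosity.

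If $|\theta|\le1/2$, the change of variables $y=z+\tilde h(x,z)$ is bi-Lipschitz. In the new variables write $u=(v,b)\in\R^d\times\R$ and
\begin{equation}\label{wq}
w=b-a\cdot v,\qquad q=-\mu(v+ab).
\end{equation}
Darcy's law says that the $(x,z)$ gradient of $P+\rho_iy$ in the $i$th layer is $(q,-\mu(1+\theta)b)$. The problem is therefore equivalent to the following one. The field $q$ is curl free in $x$, and in each layer
\begin{equation}\label{flat}
\partial_zw+\dv((1+\theta)v)=0,\qquad \partial_zq+\mu\nabla((1+\theta)b)=0 .
\end{equation}
The function $w$ is continuous in $z$, and
\begin{equation}\label{jump}
q(z_i-)-q(z_i+)=m_i\nabla h_i,\qquad \partial_th_i=w(z_i).
\end{equation}
Finally $w(z_0)=0$ if $z_0$ is finite, and $q(z_n+):=0$ if $\mu_{n+1}=0$.

Write $\hat q=-i\xi k^{-1}\pi$, $R_1=\theta v-ab$ and $R_2=\theta b+a\cdot v$. Then
\begin{equation}\label{ode}
\begin{gathered}
\partial_z\hat w=\frac k\mu\pi-i\xi\cdot\hat R_1,\qquad \partial_z\pi=k\mu\hat w+k\mu\hat R_2,\\
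\pi(z_i+)-\pi(z_i-)=km_i\hat h_i .
\end{gathered}
\end{equation}
For a function $U(x,z)$ we set $U^*(\xi)=\operatorname{ess\,sup}_z|\hat U(\xi,z)|$. The norms of $U$ are by definition those of $U^*$. Since $(UV)^*\le U^**V^*$, the product estimates remain valid.

\subsection{The Linear Problem}

\begin{lemma}\label{green}
For $k>0$ and bounded $\hat R=(\hat R_1,\hat R_2)$, the system \eqref{ode} with the boundary conditions above has a unique bounded solution. It satisfies
\[
|\hat w(z)|+|\pi(z)|\lesssim k\sum_ie^{-ck|z-z_i|}|\hat h_i|+k\int_Ie^{-ck|z-z'|}|\hat R(z')|\,dz' .
\]
\end{lemma}

\begin{proof}
We use two continuous solutions of the homogeneous system. The first, $U_-=(w_-,\pi_-)$, equals $(0,1)$ at $z_0$ if $z_0$ is finite, and equals $e^{kz}(1,\mu_1)$ for $z<z_1$ otherwise. The second, $U_+=(\psi,-\chi)$, equals $(1,-\mu_{n+1})$ at $z_n$. Up to multiples, these are the only solutions satisfying the condition at the lower end and at the upper end of $I$, respectively.

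We have $w_-,\chi\ge0$ and $\pi_-,\psi>0$. The ratios $\alpha=w_-/\pi_-$ and $\beta=\chi/\psi$ obey
\[
\alpha'=k(\mu^{-1}-\mu\alpha^2),\qquad -\beta'=k(\mu-\mu^{-1}\beta^2).
\]
Integrating upward for $\alpha$ and downward for $\beta$ gives $\alpha\le\max_I\mu^{-1}$ and $\beta\le\max_I\mu$. So the constant Wronskian satisfies
\[
W=\pi_-\psi+w_-\chi\gtrsim|U_-(z)||U_+(z)|\qquad\text{for all }z.
\]
Also $(w_-+\pi_-)'\ge ck(w_-+\pi_-)$. For $z<z'$, the entries of the Green matrix at $(z,z')$ and at $(z',z)$ are therefore at most
\[
|U_-(z)||U_+(z')|/W\lesssim|U_-(z)|/|U_-(z')|\lesssim e^{-ck(z'-z)} .\qedhere
\]
\end{proof}

Let $(w^L,q^L)$ be the solution with $R=0$, and put $u^L=(v^L,w^L)$ with $v^L=-q^L/\mu$. Define the matrix Fourier multiplier $\K$ by $w^L(z_i)=-(\K h)_i$.

\begin{lemma}\label{symbol}
We have $\K=k^2L\kappa L^TM$, where $M=\diag(m_i)$, $\kappa=\diag(\kappa_i)$, and $L$ is a real matrix. Here
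\[
|L|+|L^{-1}|\lesssim1,\qquad \kappa_i\approx\min(\delta_i,k^{-1}).
\]
If $k\delta_i\le2$, then $\mu_i\kappa_i/\delta_i=1+O(k\delta_i)$ and $(L^{-1}Y)_i=Y_i-Y_{i-1}+O(k\delta_i|Y|)$ for $Y\in\mathbb C^n$, with $Y_0=0$.
\end{lemma}

\begin{proof}
A unit jump of $\pi$ at $z_l$ produces $\hat w(z_i)=-w_-(z_{\min(i,l)})\psi(z_{\max(i,l)})/W$. Moreover $(w_-/\psi)'=kW/(\mu\psi^2)$, and $w_-/\psi\to0$ at $z_0$. With $\psi_i=\psi(z_i)$ this gives
\[
\K_{il}=k^2m_l\psi_i\psi_l\int_{z_0}^{z_{\min(i,l)}}\frac{dz}{\mu\psi^2}.
\]
The factorization follows with
\[
L_{il}=\frac{\psi_i}{\psi_l}\mathbf 1_{l\le i},\qquad \kappa_i=\frac1{\mu_i}\int_{z_{i-1}}^{z_i}\frac{\psi_i^2}{\psi^2}\,dz .
\]
The inverse of $L$ is given by $(L^{-1}Y)_1=Y_1$ and $(L^{-1}Y)_i=Y_i-(\psi_i/\psi_{i-1})Y_{i-1}$ for $i\ge2$.

We have $0\le-\psi'/\psi=k\beta/\mu\le Ck$, and $\psi''=k^2\psi$ inside each layer. On the $i$th layer it follows that
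\[
\cosh(k(z_i-z))\le\psi(z)/\psi_i\le e^{Ck(z_i-z)} .
\]
Inserting this in the formulas for $L$, $L^{-1}$ and $\kappa_i$ proves the lemma.
\end{proof}

\subsection{The Nonlinear Problem}
Define $N_i(h)=(w-w^L)(z_i)$. The evolution equation becomes
\begin{equation}\label{evol}
\partial_th+\K h=N(h).
\end{equation}

\begin{prop}\label{vel}
There is a uniform $\varepsilon_*>0$ such that, if $h\in\X$ and $E_0(h)\le\varepsilon_*$, there is exactly one velocity with $\|u\|_0<\infty$. For every admissible $\omega$ it satisfies
\begin{equation}\label{ubound}
\|u\|_{\omega'}\lesssim\|\nabla h\|_{\omega'},\qquad \|u-u^L\|_{\omega'}+\|N(h)\|_{\omega'}\lesssim E_0\|\nabla h\|_{\omega'} .
\end{equation}
If $E_0(h),E_0(h')\le\varepsilon\le\varepsilon_*$ and $\phi=h-h'$, then
\begin{equation}\label{lip}
\begin{aligned}
\|N(h)-N(h')\|_0&\lesssim\varepsilon E_0(\phi),\\
\|N(h)-N(h')\|_1&\lesssim\varepsilon\|\phi\|_2+(\|h\|_2+\|h'\|_2)E_0(\phi).
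\end{aligned}
\end{equation}
\end{prop}

Note that $\|\nabla h\|_{\omega'}\approx D_\omega$, and that $\theta$ enters \eqref{ubound} only through $E_0$.

\begin{proof}
By \eqref{wq}, $u=(-q/\mu-ab,\ w+a\cdot v)$. Lemma \ref{green} turns the problem into
\[
u=u^L+\B(h,u),\qquad N(h)=\B_1(h,u),
\]
where $\B$ and $\B_1$ are bilinear. Let $A=k|\hat h|$. Then $(u^L)^*+a^*\lesssim A$. The kernel $ke^{-ck|z-z'|}$ has integral $O(\min(1,k\delta_i))$ over the $i$th layer, so
\[
\B(h,u)^*+|\widehat{\B_1(h,u)}|\lesssim A*u^*+\sum_i\min(1,k\delta_i)\,(|\hat\theta_i|*u^*).
\]
We split each convolution by \eqref{cone}. When $\theta_i$ is the second factor of $\lo$, we move $k\delta_i$ onto it and use $k\delta_i|\hat\theta_i|\le2A$. The right side is then at most $C(A+|\hat\theta|)\lo u^*+Cu^*\lo A$. By Lemma \ref{prod},
\begin{equation}\label{bil}
\|\B(h,u)\|_{\omega'}+\|\B_1(h,u)\|_{\omega'}\lesssim E_0(h)\|u\|_{\omega'}+\|u\|_0\|\nabla h\|_{\omega'} .
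\end{equation}

With $\omega'\equiv1$ this shows that $u\mapsto u^L+\B(h,u)$ is a contraction for small $E_0$, and that $\|u\|_0\lesssim\|h\|_1$. For general $\omega$, first replace $\omega'$ by $\min(\omega',\Lambda)$ with $\Lambda<\infty$. This corresponds to an admissible weight and makes $\|u\|_{\omega'}$ finite. Absorbing the first term of \eqref{bil} and letting $\Lambda\to\infty$ gives \eqref{ubound}.

For the differences we write
\begin{align*}
u-u'&=u^L[\phi]+\B(\phi,u)+\B(h',u-u'),\\
N(h)-N(h')&=\B_1(\phi,u)+\B_1(h',u-u').
\end{align*}
Applying \eqref{bil} to the first line gives
\[
\|u-u'\|_0\lesssim E_0(\phi),\qquad \|u-u'\|_1\lesssim\|\phi\|_2+(\|h\|_2+\|h'\|_2)E_0(\phi).
\]
Applying it to the second line then gives \eqref{lip}.
\end{proof}

By Lemma \ref{green} the same map is a contraction on $L^2(\R^d\times I)$ when $h\in\dot H^{1/2}$. In that case $u$ is the usual finite energy velocity.

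Let $\bar v_i$ and $\bar v_i^L$ be the averages in $z$ of $v$ and $v^L$ over the $i$th layer, with $\bar v_1=\bar v_1^L=0$ if $\delta_1=\infty$. Integrating the first equation of \eqref{flat}, and its linear version, across the layer gives
\begin{equation}\label{dN}
(\dd N)_i=-\dv(\theta_i\bar v_i)-\dv(\bar v_i-\bar v_i^L).
\end{equation}

\section{Global Existence and Decay}\label{sec.glob}

We start with an abstract lemma. It leads to a single weighted estimate, from which we obtain every part of Theorem \ref{main}.

\subsection{The Splitting Lemma}

\begin{lemma}\label{split}
Let $\mathcal H$ be a Hilbert space, and let $\Gamma$ be an operator on $\mathcal H^n$ with $\|\Gamma\|\le\gamma_1$ and $\operatorname{Re}(\Gamma Y,Y)\ge\gamma_0|Y|^2$, where $\gamma_0>0$. Let $S_i(t)$ be bounded skew-adjoint operators on $\mathcal H$, continuous in $t$. Let $\lambda=\diag(\lambda_i)$ with $\lambda_i>0$. If
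\[
\dot X_i+S_iX_i+(\Gamma\lambda X)_i=F_i,\qquad 1\le i\le n,
\]
on $[0,T]$, then
\[
\sup_{[0,T]}|X|+\int_0^T|\lambda X|\,dt\le C(n,\gamma_0,\gamma_1)\Big(|X(0)|+\int_0^T|F|\,dt\Big).
\]
\end{lemma}

\begin{proof}
Relabel so that $\lambda_1\ge\dots\ge\lambda_n$. We define $X^1,\dots,X^n$ in turn. The components $X^r_i$ with $i>r$ are zero, and the others solve
\[
\dot X^r_i+S_iX^r_i+(\Gamma\lambda X^r)_i=\mathbf 1_{i=r}G_r,\qquad X^r_i(0)=\mathbf 1_{i=r}X_r(0),
\]
where
\[
G_r=F_r-\sum_{l<r}(\Gamma\lambda X^l)_r .
\]
Inserting $\sum_rX^r$ in the left side of the $i$th equation gives $G_i+\sum_{r<i}(\Gamma\lambda X^r)_i=F_i$. Hence $X=\sum_rX^r$.

Fix $r$ and let $e^2=\sum_{i\le r}(\lambda_i/\lambda_r)|X^r_i|^2$. The ordering implies
\[
|X^r|\le e\le|\lambda X^r|/\lambda_r .
\]
Pair the equation for $X^r$ with $\lambda X^r/\lambda_r$. The terms with $S_i$ drop out, and
\[
e\dot e+\gamma_0|\lambda X^r|^2/\lambda_r\le|X^r_r||G_r|\le e|G_r| .
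\]
Therefore $\dot e+\gamma_0|\lambda X^r|\le|G_r|$ almost everywhere. Since $e(0)=|X_r(0)|$,
\[
|X^r(t)|+\gamma_0\int_0^t|\lambda X^r|\le|X_r(0)|+\int_0^t|F_r|+\gamma_1\sum_{l<r}\int_0^t|\lambda X^l| .
\]
Induction on $r$ completes the proof.
\end{proof}

\subsection{Uniform Bounds}

\begin{prop}\label{apriori}
There are uniform $\varepsilon_1\in(0,\varepsilon_*]$ and $K\ge1$ with the following property. Let $h$ be a solution on $[0,T]$ with $\sup E_0+\int_0^TD_0\,dt\le\varepsilon_1$. Then for all admissible $\omega$ and all $t_0\in[0,T]$,
\begin{equation}\label{master}
\sup_{[t_0,T]}E_\omega+\int_{t_0}^TD_\omega\,dt\le KE_\omega(t_0).
\end{equation}
The same estimate holds for $e^{-t\K}\hin$, with no smallness assumption.
\end{prop}

\begin{proof}
We may take $t_0=0$. Replacing $\omega$ by $\min(\omega,\Lambda)$ and letting $\Lambda\to\infty$ at the end, we may assume that $\omega$ is bounded. The left side of \eqref{master} is then finite.

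Fix $j$ and work on the annulus $2^{j-2}\le k\le2^{j+1}$. Let $\ell=\diag(\ell_i)$ with $\ell_i=\min(\delta_i,2^{-j})$, so that $\kappa_i\approx\ell_i$. Define
\[
Q=(\ell\kappa)^{-1/2}L^{-1},\qquad X=Q\Delta_jh,\qquad \lambda=4^j\ell .
\]
By Lemma \ref{symbol},
\[
Q\K Q^{-1}=\Gamma\lambda,\qquad \Gamma=4^{-j}k^2(\kappa\ell^{-1})^{1/2}L^TML(\kappa\ell^{-1})^{1/2},
\]
and $\Gamma$ is symmetric with $c\le\Gamma\le C$. We also have
\begin{equation}\label{Q}
Q=\diag(\sqrt{\mu_i})\,\dd+Q',\qquad |Q'|\lesssim2^j .
\end{equation}
Indeed, if $\delta_i\ge2^{-j}$, the $i$th rows of $Q$ and of $\dd$ are both $O(2^j)$. If $\delta_i<2^{-j}$, we use the last sentence of Lemma \ref{symbol}. Since $\Delta_jh=L(\kappa\ell^{-1})^{1/2}\ell X$ and $\ell_i\le2^{-j}$, we deduce from \eqref{Q} that
\begin{equation}\label{equiv}
\|\lambda X\|_{L^2}\approx4^j\|\Delta_jh\|_{L^2},\qquad \|X\|_{L^2}\approx2^j\|\Delta_jh\|_{L^2}+\|\Delta_j\theta\|_{L^2}.
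\end{equation}

Let $V_i=\bar v_i^{\,j}$ be the truncation from Lemma \ref{comm}. Applying $Q\Delta_j$ to \eqref{evol} and using \eqref{dN} and \eqref{Q}, we obtain
\[
\partial_tX_i+V_i\cdot\nabla X_i+\tfrac12(\dv V_i)X_i+(\Gamma\lambda X)_i=F^j_i,
\]
where
\begin{align*}
F^j_i={}&-\sqrt{\mu_i}\,\big(\Delta_j\dv(\theta_i\bar v_i)-V_i\cdot\nabla\Delta_j\theta_i\big)+\tfrac12(\dv V_i)X_i\\
&-\sqrt{\mu_i}\,\Delta_j\dv(\bar v_i-\bar v_i^L)+(Q'\Delta_jN)_i+V_i\cdot\nabla(Q'\Delta_jh)_i .
\end{align*}
By \eqref{ubound} we have $\|\bar v_i\|_0\lesssim E_0$, $\|\bar v_i\|_1\lesssim D_0$ and $\|\bar v_i\|_{\omega'}\lesssim D_\omega$. We estimate the first line of $F^j_i$ by Lemma \ref{comm} and \eqref{equiv}, and the second line by \eqref{ubound} and \eqref{Q}. The result is
\[
\sum_j\omega_j2^{jd/2}\|F^j\|_{L^2}\lesssim D_0E_\omega+E_0D_\omega .
\]

Let $\Pi$ be the Fourier projection onto the annulus. The operators
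\[
S_i=\Pi\big(V_i\cdot\nabla+\tfrac12\dv V_i\big)\Pi
\]
are bounded and skew-adjoint on $\mathcal H=\Pi L^2$. They are continuous in $t$, by the bound on $\|u-u'\|_0$ in the proof of Proposition \ref{vel}. Apply $\Pi$ to the equation for $X$, use Lemma \ref{split} and \eqref{equiv}, and sum over $j$. This gives
\[
\sup_{[0,T]}E_\omega+\int_0^TD_\omega\,dt\le CE_\omega(0)+C\varepsilon_1\Big(\sup_{[0,T]}E_\omega+\int_0^TD_\omega\,dt\Big),
\]
and we choose $C\varepsilon_1\le1/2$. For the linear flow the argument applies with $V_i=0$ and $F^j=0$.
\end{proof}

\subsection{Existence and Uniqueness}
Let $T_0=\min(\delta,1)$, and use the norms
\[
\|h\|_\X=\|h\|_1+T_0^{-1}\|h\|_0,\qquad \|h\|_{\mathcal Y}=\sup_{[0,T_0]}\|h\|_\X+\int_0^{T_0}\|h\|_2\,dt .
\]
Then $E_0(h)\lesssim\|h\|_\X$. By Lemma \ref{symbol}, $\K(\xi)$ is self-adjoint for the inner product defined by $M$, and it is bounded below by $c\min(k,T_0k^2)\ge c(k-T_0^{-1})$. Hence $|e^{-t\K(\xi)}|\lesssim e^{-ctk}$ for $t\le T_0$, and
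\[
\Big\|\int_0^te^{-(t-t')\K}F(t')\,dt'\Big\|_{\mathcal Y}\lesssim\int_0^{T_0}\|F\|_\X\,dt .
\]

Suppose $E_0(\hin)\le\varepsilon$. Consider the $h\in C([0,T_0];\X)$ with $\|h-e^{-t\K}\hin\|_{\mathcal Y}\le\varepsilon$. By the linear case of Proposition \ref{apriori}, they satisfy $\sup E_0+\int D_0\le K'\varepsilon$ with a uniform $K'$. For two such functions, \eqref{ubound} and \eqref{lip} give
\[
\int_0^{T_0}\|N(h)\|_\X\,dt\lesssim\varepsilon^2,\qquad \int_0^{T_0}\|N(h)-N(h')\|_\X\,dt\lesssim\varepsilon\|h-h'\|_{\mathcal Y}.
\]
When $\varepsilon$ is below a uniform threshold, the Duhamel map of \eqref{evol} is thus a contraction on this set. We obtain a solution on $[0,T_0]$.

Now suppose that a solution exists on $[0,T]$ with $\sup E_0+\int D_0\le K\varepsilon_0$. It extends to $[0,T+T_0]$ with the bound $(1+K')K\varepsilon_0$. If $\varepsilon_0$ is small, this is at most $\varepsilon_1$, and \eqref{master} improves it to $K\varepsilon_0$. By induction the solution is global, and \eqref{master} holds with $T=\infty$. Decreasing $\varepsilon_0$ ensures $|\theta|\le1/2$. The choice $\omega_j=2^{js}$ gives the first bound in \eqref{bounds}.

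Suppose another solution agrees with this one up to some time. By continuity, both satisfy $\sup E_0+\int D_0\le2K\varepsilon_0$ on a short interval after that time. The contraction estimate shows that they agree there too. This proves uniqueness.

\subsection{The Endpoint Norms}
For $-d\le s\le s_*$ and $j_0\in\mathbb Z$, the weight $\omega_j=2^{js-|j-j_0|/2}$ is admissible. Therefore
\[
2^{j_0s}\big(2^{j_0}\langle h(t)\rangle_{j_0}+\langle\theta(t)\rangle_{j_0}\big)\le E_\omega(t)\lesssim E_\omega(0)\lesssim E_{s,\infty}(0).
\]
Taking the supremum over $j_0$ proves the second bound in \eqref{bounds}.

\subsection{The Decay Estimates}
Fix $t>0$ and $-d\le\nu<s\le s_*$. We split the frequencies at the radius $R=t^{-1}+(\delta t)^{-1/2}$. Since $\langle\theta\rangle_j\le2\delta^{-1}\langle h\rangle_j$, we have
\begin{equation}\label{high}
2^j\langle h\rangle_j+\langle\theta\rangle_j\lesssim t\,(R2^{-j})\,4^j\langle h\rangle_j\qquad\text{for }2^j\ge R .
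\end{equation}
The weights
\[
\omega^\gamma_j=2^{js}\min(1,R2^{-j})^\gamma,\qquad 0\le\gamma\le\gamma_*:=s-\nu+\tfrac12,
\]
are admissible. Let $n_*=\lceil\gamma_*\rceil$ and $\beta=\gamma_*/n_*\le1$. By \eqref{high},
\[
E_{\omega^\gamma}\lesssim E_{\omega^{\gamma+\beta}}+tD_{\omega^{\gamma+\beta}} .
\]
Let $t_2-t_1=t/n_*$ and $\gamma+\beta\le\gamma_*$. Using \eqref{master} first with $\omega^\gamma$ and then with $\omega^{\gamma+\beta}$, we find
\[
E_{\omega^\gamma}(t_2)\lesssim\frac1t\int_{t_1}^{t_2}E_{\omega^\gamma}\,dt'\lesssim E_{\omega^{\gamma+\beta}}(t_1).
\]
After $n_*$ steps we reach
\begin{equation}\label{final}
E_s(t)\lesssim E_{\omega^{\gamma_*}}(0)\le E_{\nu,\infty}(0)\sum_j2^{j(s-\nu)}\min(1,R2^{-j})^{\gamma_*}.
\end{equation}
The sum is $O(R^{s-\nu}/(s-\nu))$, which proves \eqref{decay}.

Finally take $s=0$ and $\nu=-1$. As $t\to\infty$ we have $R\to0$, so the first inequality in \eqref{final} and dominated convergence give $E_0(t)\to0$. This completes the proof of Theorem \ref{main}. \qed

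\section{The Thin Film Limit}\label{sec.thin}

We now prove Theorem \ref{thin}. Constants may depend on $\bar g$, but never on $\sigma$. Put $\delta_i=\sigma\bar g_i$, $\tau=\sigma t$ and $h=\sigma f$, so that $g_i^\sigma=\bar g_i+f_i-f_{i-1}$. Let $f^0$ correspond in the same way to $g$. With
\[
p_i[f]=\sum_{l\ge i}m_lf_l,
\]
the system \eqref{TF} reads $\partial_\tau g_i=\mu_i^{-1}\dv(g_i\nabla p_i[f^0])$.

\subsection{Bounded Time Intervals}
Here $\theta$ need not be small, and we use energy estimates. The regularized flattening and the multiplier $\mathfrak P$ below come from shallow water theory \cite{L}. In this subsection constants may also depend on $g$ and $T$. Set $s_0=2d+2$ and $s_1=3d+5$.

\smallskip
\emph{Formulation.} Let $\zeta_i=\bar g_1+\dots+\bar g_i$ and $\zeta_0=0$. Let $e_i(\zeta)$ be the piecewise affine functions on $[0,1]$ with $e_i(\zeta_l)=\mathbf 1_{i=l}$. We parametrize the fluid by $S=\R^d\times(0,1)$ through
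\[
y=\sigma(\zeta+\tilde f),\qquad \tilde f=\sum_{i=1}^ne_i(\zeta)\,e^{-\sigma|\zeta-\zeta_i||\nabla|}f_i .
\]
Define $J=1+\partial_\zeta\tilde f$, $\nabla_\sigma=(\nabla,\sigma^{-1}\partial_\zeta)$, and
\[
\A=\frac1\mu\begin{pmatrix}J\,\mathrm{Id}&-\sigma\nabla\tilde f\\-\sigma\nabla\tilde f^{\,T}&(1+\sigma^2|\nabla\tilde f|^2)/J\end{pmatrix}.
\]
For $\phi$ in $H^1$ of each layer, put $[\phi]_i=\phi(\zeta_i-)-\phi(\zeta_i+)$, with $\phi(1+)=0$. Derivatives are taken layer by layer. Let $\sigma p$ equal $P+\rho_iy$ in the $i$th layer, up to a constant. The Muskat problem becomes
\begin{equation}\label{weak}
[p]_i=m_if_i,\qquad \sum_i\int_{\R^d}\partial_\tau f_i\,[\phi]_i=-\int_S\A\nabla_\sigma p\cdot\nabla_\sigma\phi\quad\text{for all }\phi .
\end{equation}

Write $p=p_i[f]+\tilde p$ in the $i$th layer, and $\A\nabla_\sigma p=(\Psi,\Phi)\in\R^d\times\R$. The test functions without jumps determine $\tilde p\in H^1(S)$, vanishing at $\zeta=1$, by the Lax--Milgram lemma. The rest of \eqref{weak} is equivalent to
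\begin{equation}\label{mass}
\partial_\tau g_i^\sigma=\dv\int_{\zeta_{i-1}}^{\zeta_i}\Psi\,d\zeta,\qquad \Psi=\mu^{-1}(J\nabla p-\partial_\zeta\tilde p\,\nabla\tilde f).
\end{equation}

Let $\Pi_\Lambda$ be the projection onto $k\le\Lambda$. We apply it to the data and to the right side of the evolution equation in \eqref{mass}. This yields an ODE in $\Pi_\Lambda L^2$, which is locally Lipschitz where $\inf J>0$. Its solution satisfies \eqref{weak} for all $\phi$ with jumps in $\Pi_\Lambda L^2$. We estimate this solution for as long as $\tau\le T$ and
\begin{equation}\label{boot}
\|f-f^0\|_{H^{s_0}}\le c_0 .
\end{equation}
Here $c_0$ is fixed so that \eqref{boot} implies $g^\sigma_i\ge\frac12\inf g_i$. In the $i$th layer we have $|J-g^\sigma_i/\bar g_i|\lesssim\sigma\|f\|_{H^{d+1}}$. So for small $\sigma$ the matrix $\A$ is uniformly positive, and $\A$ and $\nabla\A$ are bounded.

\smallskip
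\emph{The pressure.} Let $r\ge1$ be an integer. Differentiating the equation for $\tilde p$ in $x$ and using induction, we get $\|\nabla_\sigma p\|_{L^2_\zeta H^r}\le C_r$. The constant $C_r$ depends on $\|f\|_{H^{r+d+1}}$, which controls $\A$ in $L^\infty_\zeta W^{r,\infty}$.

Integration from $\zeta=1$ bounds $\nabla p$ in $L^\infty_\zeta H^{r-1}$. Next, $\partial_\zeta\Phi=-\sigma\dv\Psi$, the function $\Phi$ has no jumps, and $\Phi=0$ at $\zeta=0$. Thus $\Phi=O(\sigma)$ in $L^\infty_\zeta H^{r-1}$. From the identity
\[
\partial_\zeta\tilde p=\frac{\sigma J}{1+\sigma^2|\nabla\tilde f|^2}\big(\mu\Phi+\sigma\nabla\tilde f\cdot\nabla p\big)
\]
we conclude that
\begin{equation}\label{hydro}
\|\tilde p\|_{L^\infty_\zeta H^{r-1}}+\|\partial_\zeta\tilde p\|_{L^\infty_\zeta H^{r-1}}\le C_r\sigma^2 .
\end{equation}
The case $r=d+1$ shows that \eqref{boot} alone implies $\|\nabla_\sigma p\|_{L^\infty(S)}\lesssim1$.

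\smallskip
\emph{The energy estimate.} Let $\mathfrak P$ have symbol $k(1+\sigma k)^{-1/2}$. On each layer we have the trace inequality
\[
|\hat\phi(\zeta)|^2\lesssim\|\hat\phi\|_{L^2_\zeta}^2+\|\hat\phi\|_{L^2_\zeta}\|\partial_\zeta\hat\phi\|_{L^2_\zeta}.
\]
It gives $\|\mathfrak P[\phi]_i\|_{L^2}\lesssim\|\nabla_\sigma\phi\|_{L^2(S)}$. Also, the Fourier transform of $(\sigma\nabla\tilde f,\partial_\zeta\tilde f)$ has $L^2_\zeta$ norm at most $C(1+\sigma k)^{1/2}|\hat f|\le C(1+\sigma\mathfrak P)|\hat f|$. With $Y_r=\|\nabla^r\nabla_\sigma p\|_{L^2(S)}$, these two facts give
\begin{equation}\label{ext}
\|\nabla^r(\sigma\nabla\tilde f,\partial_\zeta\tilde f)\|_{L^2(S)}\lesssim\|\nabla^rf\|_{L^2}+\sigma Y_r .
\end{equation}

For $|\alpha|=r\ge1$, the Moser inequalities \cite[Chapter 2]{M} state at each fixed $\zeta$ that
\begin{align*}
\|[\partial_x^\alpha,\A]G\|_{L^2}&\lesssim\|\nabla\A\|_{L^\infty}\|\nabla^{r-1}G\|_{L^2}+\|\nabla^r\A\|_{L^2}\|G\|_{L^\infty},\\
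\|\nabla^r\A\|_{L^2}&\lesssim\|\nabla^r(\sigma\nabla\tilde f,\partial_\zeta\tilde f)\|_{L^2}.
\end{align*}
We test \eqref{weak} with $\phi=(-1)^r\partial_x^{2\alpha}p$. For $0\le r\le s_1$, with $Y_{-1}=0$, we obtain
\[
\frac d{d\tau}\sum_{i,\,|\alpha|=r}m_i\|\partial_x^\alpha f_i\|_{L^2}^2+cY_r^2\le C\big(Y_{r-1}^2+\|\nabla^rf\|_{L^2}^2+\sigma^2Y_r^2\big).
\]
These constants depend on $f$ only through \eqref{boot}. For small $\sigma$ the last term is absorbed. Summing over $r$ with rapidly decreasing coefficients absorbs $Y_{r-1}^2$. Gronwall's inequality then gives $\|f\|_{H^{s_1}}\lesssim1$.

\smallskip
\emph{The error.} We may now use \eqref{hydro} with $r=s_0+2$. Since $\int_{\zeta_{i-1}}^{\zeta_i}J\,d\zeta=g_i^\sigma$, the truncated equation \eqref{mass} becomes
\[
\partial_\tau g_i^\sigma=\mu_i^{-1}\dv(g_i^\sigma\nabla p_i[f])+O(\sigma^2+\Lambda^{-1})\quad\text{in }H^{s_0-1}.
\]
Let $\phi=f-f^0$. Subtract \eqref{TF}, apply $\partial_x^\alpha$ with $|\alpha|\le s_0$, and pair the $i$th equation with $\partial_x^\alpha p_i[\phi]$. We have $\sum_i\partial_\tau(\phi_i-\phi_{i-1})p_i[\phi]=\sum_im_i\phi_i\partial_\tau\phi_i$, and $\phi\mapsto p[\phi]$ is invertible. Using $g_i^\sigma\ge c$ and the $H^{s_1}$ bounds on $f$ and $f^0$, we find
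\[
\frac d{d\tau}\sum_im_i\|\phi_i\|_{H^{s_0}}^2+c\|\nabla\phi\|_{H^{s_0}}^2\lesssim\|\phi\|_{H^{s_0}}^2+(\sigma^2+\Lambda^{-1})^2 .
\]
Hence $\|f-f^0\|_{H^{s_0}}\lesssim\sigma^2+\Lambda^{-1}$. For small $\sigma$ and large $\Lambda$ this improves \eqref{boot}, so the approximate solutions exist on $[0,T]$.

Let $f,f'$ be two of them, with cutoffs $\Lambda\le\Lambda'$. Each satisfies \eqref{weak} for all test functions, up to an error $O(\Lambda^{-1})$ in $L^2$ added to its time derivative. Test the difference with $p-p'$, and use \eqref{ext} with $r=0$ for $f-f'$ to bound $\A-\A'$. For small $\sigma$ this gives
\[
\frac d{d\tau}\sum_im_i\|f_i-f_i'\|_{L^2}^2+c\|\nabla_\sigma(p-p')\|_{L^2(S)}^2\lesssim\|f-f'\|_{L^2}^2+\Lambda^{-2}.
\]
The approximations therefore converge to a solution of \eqref{weak}, and on $[0,T]$
\begin{equation}\label{finite}
\|f\|_{H^{s_1}}\lesssim1,\qquad \|f-f^0\|_{H^{s_0}}\lesssim\sigma^2 .
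\end{equation}
This proves the first assertion of Theorem \ref{thin}.

\subsection{Large Times}
Suppose $\|g(T)-\bar g\|_0\le\varepsilon_2$. From here on, implicit constants do not depend on $g$ or $T$, and $C_g$ denotes constants that do. By \eqref{finite}, at $\tau=T$ we have
\[
E_0\lesssim\varepsilon_2+C_g\sigma,\qquad E_2\le C_g,\qquad \|g^\sigma-g\|_0\le C_g\sigma^2 .
\]
For small $\varepsilon_2$ and $\sigma$, Theorem \ref{main} continues the solution for all time. Define
\[
\|\phi\|_Z=\sup_{\tau\ge T}\|\phi\|_0+\int_T^\infty\|\phi\|_2\,d\tau .
\]
Since $\|f\|_s\,d\tau=\|h\|_s\,dt$, the bounds \eqref{bounds} give, for small $\sigma$,
\begin{equation}\label{Z}
\|g^\sigma-\bar g\|_Z\lesssim\varepsilon_2,\qquad \int_T^\infty\|f\|_4\,d\tau\le C_g .
\end{equation}

We return to the variables of Section \ref{sec.vel}, where now $I=(0,\sigma)$. We have $\|f\|_0\lesssim1$ and $\|\theta\|_s\lesssim\|f\|_s$. By \eqref{ubound}, $\|a\|_s+\|u\|_s\lesssim\sigma\|f\|_{s+1}$ for $0\le s\le3$. Integrate the first equation of \eqref{flat} from the bottom, and use \eqref{alg} and $b=w+a\cdot v$. This gives
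\[
\|w\|_s+\|b\|_s\lesssim\sigma^2\|f\|_{s+2},\qquad 0\le s\le2 .
\]
Next integrate the second equation of \eqref{flat} from the top, and use \eqref{jump} and $v=-q/\mu-ab$. This gives
\[
\big\|\bar v_i+\sigma\mu_i^{-1}\nabla p_i[f]\big\|_s\lesssim\sigma^3\|f\|_{s+3},\qquad 0\le s\le1 .
\]
Since $\partial_\tau g_i^\sigma=-\sigma^{-1}\dv(g_i^\sigma\bar v_i)$, the function $g^\sigma$ solves \eqref{TF} with an added source $\mathcal R$ satisfying $\|\mathcal R\|_0\lesssim\sigma^2\|f\|_4$. By \eqref{Z}, $\int_T^\infty\|\mathcal R\|_0\,d\tau\le C_g\sigma^2$.

The symmetric matrix $(\rho_{\max(i,l)}-\rho_{n+1})$ has quadratic form $\sum_lm_l(Y_1+\dots+Y_l)^2$, so it is positive definite. The linearization of \eqref{TF} at $\bar g$ is therefore conjugate to $n$ heat equations. Its solutions with source $F$ obey
\[
\|\phi\|_Z\lesssim\|\phi(T)\|_0+\int_T^\infty\|F\|_0\,d\tau .
\]
The nonlinearity of \eqref{TF} is quadratic, and \eqref{alg} gives
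\[
\int_T^\infty\|\dv(\phi\nabla\phi')\|_0\,d\tau\lesssim\|\phi\|_Z\|\phi'\|_Z .
\]
By the contraction principle, $g$ extends globally with $\|g-\bar g\|_Z\lesssim\varepsilon_2$. Subtracting the two equations, we get
\[
\|g^\sigma-g\|_Z\le C_g\sigma^2+C\varepsilon_2\|g^\sigma-g\|_Z .
\]
Choosing $C\varepsilon_2\le1/2$ proves \eqref{err} for $\tau\ge T$ and completes the proof of Theorem \ref{thin}. \qed

\end{document}
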